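\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks

\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Rb}{\overline{\mathrm{Ra}}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Bv}{\boldsymbol{v}}
\newcommand{\Be}{\boldsymbol{e}}
\newcommand{\df}{\dim_{\mathrm f}}
\newcommand{\dL}{\dim_{\mathrm L}}
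\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}

\title{The attractor of Darcy--Boussinesq convection in layered porous media has dimension $O(\Ra^{12/5})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider three-dimensional Darcy--Boussinesq convection in layered porous media with sharp or diffuse interfaces. For constant porosity, Sha, Wang and Wu proved that the global attractors are upper semi-continuous in the transition width, and gave a uniform bound on their fractal dimension that is at least doubly exponential in the Rayleigh number $\Ra$. We prove that, for $l$ layers with arbitrary permeabilities, porosities and diffusivities and aspect ratio $\Gamma\ge1$, the fractal and Lyapunov dimensions are at most $\Gamma^2(25\,\Ra^{12/5}+2l\,\Ra^{8/5})$, whatever the transition width and the material contrasts. The exponent $12/5$ is optimal for the Lyapunov dimension in this class. For constant porosity we prove a refined bound, which the fractal dimension itself attains, up to an absolute constant, for media with a thin diffusion barrier. We also extend the upper semi-continuity theorem to variable porosity, to the $H^1$ topology and to the Lyapunov dimension. The main tools are a trace inequality and a dissipation bound with absolute constants.
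\end{abstract}

\section{Introduction}

Buoyancy-driven flow in porous rock governs geothermal circulation and the dissolution of stored carbon dioxide \cite{NB,HN}. Such rock is usually stratified, and the properties of adjacent strata can differ by orders of magnitude. The coefficients of the Darcy--Boussinesq system are then taken either to jump across horizontal planes (the sharp interface model) or to vary across zones of small width $\varepsilon$ (the diffuse interface model). Well-posedness of the first model was studied by Cao, Niu and Wang \cite{CNW}, and Dong and Wang \cite{DW} obtained it as the limit of the second on finite time intervals.

The long-time theory in three dimensions is due to Sha, Wang and Wu \cite{SWW}. Assuming constant porosity, they proved that the global attractors $\A_\varepsilon$ are upper semi-continuous at $\varepsilon=0$ in $H^s$, $\frac12<s<1$, and that their fractal dimensions are bounded uniformly in $\varepsilon$ \cite[Theorems 5.1 and 6.3]{SWW}. Their bound comes from a smoothing estimate and grows at least doubly exponentially with the Rayleigh number. They observed that volume contraction might do better, but that it needs a differentiability property which was not available \cite[Remark 6.2]{SWW}. Upper semi-continuity has also been proved for other singular limits of the layered system \cite{SW1,SW2}.

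For homogeneous media the long-time dynamics was studied in \cite{FN,LT}, and Efendiev, Fuhrmann and Zelik \cite{EFZ} bounded the attractor dimension from both sides in terms of the Rayleigh number. In three dimensions, the maximum principle and the trace formula give an upper bound of order $\Ra^3$, and the unstable modes of the conduction state give a lower bound of order $\Ra^{3/2}$. We know of no earlier upper bound with an exponent below $3$, even for a homogeneous medium.

The aim of this paper is to lower that exponent for all layered media at once. Let $\Ra$ be the Rayleigh number formed with the extreme values of the coefficients, let $\Rb\le\Ra$ be the one formed with the harmonic mean conductivity, and let $\Gamma\ge1$ be the aspect ratio; see \eqref{Ra}. Our main result, Theorem \ref{thm-upper}, bounds the fractal and Lyapunov dimensions for every medium with $l$ layers and every $\varepsilon\ge0$:
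\begin{equation}\label{main1}
\df\A_\varepsilon\le\dL\A_\varepsilon\le\Gamma^2\big(25\,\Ra^{12/5}+2l\,\Ra^{8/5}\big).
\end{equation}
For constant porosity, which is the setting of \cite{SWW}, the number of layers drops out:
\begin{equation}\label{main2}
\df\A_\varepsilon\le\dL\A_\varepsilon\le25\,\Gamma^2\,\Ra^{2}\,\Rb^{\,2/5}\le 25\,\Gamma^2\,\Ra^{12/5}.
\end{equation}
Theorem \ref{thm-lower} gives two families of two-layer media. For one, $\dL\A_\varepsilon\asymp\Gamma^2\Ra^{12/5}$, so the Lyapunov bound in \eqref{main1} is optimal. For the other, the porosity is constant, $\Rb$ is bounded and $\df\A_\varepsilon\asymp\Gamma^2\Ra^2$, so the factor $\Gamma^2\Ra^2$ in \eqref{main2} is optimal for the fractal dimension. We do not know whether the fractal dimension can reach the order $\Ra^{12/5}$. In addition, Theorem \ref{thm-usc} extends upper semi-continuity to arbitrary porosities, to the endpoint $s=1$, and to the Lyapunov dimension.

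We follow the strategy of Ruelle, Lieb, and Constantin, Foias and Temam \cite{Ru,Li,CFT} of bounding the growth of volumes by the mean dissipation. The new ingredient is a trace inequality that uses only the $L^\infty$ and $H^1$ norms of the concentration. Its constant is absolute because, for each horizontal wave vector, the velocities induced inside a slab by sources outside it form a space of dimension at most two. The dissipation is estimated by the background method of Doering and Constantin \cite{DC}, with a profile adapted to the medium so that the contrasts do not enter. The lower bounds use unstable manifolds as in \cite{BV,EFZ}, oscillation kernels \cite{GK}, and a heat trace.

Section 2 describes the models. Section 3 constructs the semigroup and its attractor, and Section 4 treats the limit $\varepsilon\to0$. Sections 5 and 6 prove the upper and lower bounds. Section 7 discusses what remains open, and the Appendix contains two eigenvalue counts.

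\section{Model Description}

\subsection{The sharp and diffuse interface models}
Let $\Omega=\mathbb T^2\times(-H,0)$, where $\mathbb T^2=(\mathbb R/L\mathbb Z)^2$ and $L\ge H$. Points are written $(x,z)$, and $\nabla_h$ is the gradient in $x$. With the viscosity and the buoyancy coefficient set to one, the system is
\begin{equation}\label{DB}
\left\{\begin{aligned}
&\Bu=-K(\nabla p+\phi\,\Be_z),\qquad \nabla\cdot\Bu=0,\\
&b\,\partial_t\phi+\Bu\cdot\nabla\phi-\nabla\cdot(\kappa\nabla\phi)=0,\qquad \kappa:=bD,\\
&\Bu\cdot\Be_z|_{z=0,-H}=0,\qquad\phi|_{z=0}=c_0,\qquad\phi|_{z=-H}=c_{-H},
\end{aligned}\right.
\end{equation}
where $c_\Delta:=|c_0-c_{-H}|>0$. By a \emph{layered medium} we mean a permeability $K$, a porosity $b$ and a diffusivity $D$ that are measurable functions of $z$, bounded above and below by positive constants.

In the sharp interface model ($\varepsilon=0$) these functions are constant on each of $l$ layers, separated by planes $z=z_j$. The transmission conditions are contained in the weak formulation below. In the diffuse interface model, $K,b,D$ are interpolated affinely on the intervals $(z_j-\varepsilon,z_j+\varepsilon)$, where $2\varepsilon$ is less than the thickness of every layer. In both models $(-H,0)$ splits into at most $l$ intervals on which $b$ is monotone.

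\subsection{Rayleigh numbers and the reduced system}
Define
\begin{equation}\label{Ra}
\Ra=\frac{c_\Delta H\sup K}{\inf b\,\inf D},\qquad
\Rb=c_\Delta\sup K\int_{-H}^0\frac{\dd z}{bD}\le\Ra,\qquad \Gamma=\frac LH .
\end{equation}
The number $\Ra$ does not depend on $\varepsilon$. We measure lengths in units of $\delta=H/\Ra$, time in units of $\delta^2/\inf D$, and velocity in units of $c_\Delta\sup K$. We divide $K,b,D$ by $\sup K$, $\inf b$, $\inf D$, and replace $\phi$ by $(\phi-\frac12(c_0+c_{-H}))/c_\Delta$. The form of \eqref{DB} is unchanged, and from now on
\begin{equation}\label{units}
K\le1\le b,D,\qquad c_0=-c_{-H}=\pm\tfrac12,\qquad H=\Ra,\qquad L=\Gamma\Ra,\qquad\Rb=\int_{-H}^0\frac{\dd z}{\kappa}.
\end{equation}
The conduction state is the steady solution $\phi_c(z)$ with $\Bu=0$. It satisfies
\[
\phi_c'=\pm g,\qquad g:=\frac1{\Rb\,\kappa},\qquad\int_{-H}^0g\dd z=1 .
\]
Let $\chi$ be an upper bound for the contrasts, so that $1/K,b,D\le\chi$. The letter $M$ denotes constants that depend only on $L,H,\chi$ and on the length of a fixed time interval. These constants do not enter the dimension bounds.

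\section{Well-posedness and Global Attractors}

\subsection{Preliminaries}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$. The space $L^2_b$ is $L^2$ with the inner product $(f,h)_b=(bf,h)$, and $\V$ consists of the functions in $H^1(\Omega)$ that vanish at $z=0,-H$. The operator $\cL=-b^{-1}\nabla\cdot(\kappa\nabla\,\cdot)$ with form domain $\V$ is positive and self-adjoint in $L^2_b$. Its eigenvalues are $\lambda_1\le\lambda_2\le\cdots$, and $\cN(\lambda)=\#\{j:\lambda_j<\lambda\}$.

For $f\in L^2(\Omega)$ put $Uf=-K(\nabla p+f\Be_z)$, where $p\in H^1(\Omega)$ is determined up to a constant by
\begin{equation}\label{divfree}
(Uf,\nabla q)=0,\qquad\forall\,q\in H^1(\Omega).
\end{equation}
Since $\int K^{-1}|Uf|^2=-(f\Be_z,Uf)$, we have
\begin{equation}\label{U}
\|Uf\|\le\|f\|.
\end{equation}
If $Uf\in L^6$, then \eqref{divfree} extends by density to $q\in W^{1,6/5}$, and so to products of two $H^1$ functions.

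Expand $f=L^{-1}\sum_kf_k(z)e^{ik\cdot x}$ with $k\in\frac{2\pi}L\mathbb Z^2$. The operator $U$ acts on the $k$-th coefficient by an operator $U_k$, and $U_0=0$. For $k\ne0$, elimination of the pressure gives $U_kf=-(iky'/|k|^2,\,y)$, where $y=:\cT_kf\in H^1_0(-H,0)$ solves
\begin{equation}\label{ode}
-(y'/K)'+|k|^2y/K=|k|^2f .
\end{equation}
We set $\cT_0=0$. Similarly, $\cL$ acts by $\cL_k=b^{-1}A_k$, where $A_kf=-(\kappa f')'+|k|^2\kappa f$.

\begin{lemma}\label{lem-U}
\textup{(a)} The operator $\cT_k$ is self-adjoint, satisfies $0\le\cT_k\le1$, and preserves positivity. Moreover,
\[
\|\cT_kf\|_{L^\infty}\le\|f\|_{L^\infty},\qquad\|\cT_kf\|_{L^\infty}^2\le\tfrac12|k|\,\|f\|^2 .
\]
\textup{(b)} We have $\|Uf\|_{L^6}\le M\|\nabla_hf\|$ and $\|\nabla\psi\|_{L^6}\le M\|\cL\psi\|$.
\end{lemma}
\begin{proof}
(a) The operator on the left of \eqref{ode} is self-adjoint, is bounded below by $|k|^2$, and obeys the maximum principle. The constant $1$ is a supersolution for $f=1$. Finally, testing \eqref{ode} with $y$ gives
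\[
\|y\|_{L^\infty}^2\le\|y\|\|y'\|\le\frac{\|y'\|^2+|k|^2\|y\|^2}{2|k|}\le\frac{|k|}2\|f\|^2 .
\]
(b) Write $Uf=(-K\nabla_hp,w)$. Since $U$ commutes with $\nabla_h$, \eqref{U} bounds $\nabla\nabla_hp$, $\nabla_hw$ and $\partial_zw=K\Delta_hp$ in $L^2$ by $M\|\nabla_hf\|$. Both $\nabla_hp$ and $w$ have mean zero, so the Sobolev inequality gives the first estimate.

For the second we argue as in \cite{CNW,SWW}. Horizontal difference quotients give $\|\nabla\nabla_h\psi\|\le M\|\cL\psi\|$, and the equation then bounds $\partial_z(\kappa\partial_z\psi)$. Hence $(\nabla_h\psi,\kappa\partial_z\psi)$ is bounded in $H^1\subset L^6$ by $M\|\cL\psi\|$.
\end{proof}

\subsection{The semigroup and its attractor}
Our phase space is $X=\{\phi\in L^2(\Omega):|\phi|\le\frac12\}$ with the $L^2$ metric.

\begin{definition}
A solution on a time interval $I$ is a function $\phi\in C(I;X)$ with $\phi-\phi_c\in L^2_{\rm loc}(I;\V)$ such that
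\begin{equation}\label{weak}
\frac{\dd}{\dd t}(\phi,\eta)_b+(\kappa\nabla\phi,\nabla\eta)=(\phi\,U\phi,\nabla\eta),\qquad\forall\,\eta\in\V .
\end{equation}
It is called complete if $I=\mathbb R$.
\end{definition}

\begin{theorem}\label{thm-wp}
For every layered medium, \eqref{weak} generates a continuous semigroup $S(t)$ on $X$. It has a compact global attractor $\A$, which consists of the values of the complete solutions. Every complete solution satisfies
\begin{equation}\label{reg}
\|\phi\|_{L^\infty(\mathbb R;H^1)}+\|U\phi\|_{L^\infty(\mathbb R;L^6)}+\|\partial_t\phi\|_{L^\infty(\mathbb R;L^2)}+\sup_t\int_t^{t+1}\|\nabla\phi\|_{L^6}^2\dd s\le M .
\end{equation}
\end{theorem}

We use the following linear estimate here and in the next two sections.

\begin{lemma}\label{lem-lin}
Let $\Bv\in L^\infty(0,T;L^6)$ be orthogonal to gradients, let $|\theta|\le\frac12$ with $\nabla\theta\in L^2(0,T;L^3)$, and let $F\in L^2(0,T;L^2)$. For $\xi(0)\in L^2$, the problem
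\begin{equation}\label{lin}
\frac{\dd}{\dd t}(\xi,\eta)_b+(\kappa\nabla\xi,\nabla\eta)=(\xi\Bv+\theta\,U\xi+F,\nabla\eta),\qquad\forall\,\eta\in\V,
\end{equation}
has a unique solution in $C([0,T];L^2)\cap L^2(0,T;\V)$, and
\begin{equation}\label{lin1}
\sup_{t\le T}\|\xi\|^2+\int_0^T\|\nabla\xi\|^2\dd t\le M\Big(\|\xi(0)\|^2+\int_0^T\|F\|^2\dd t\Big).
\end{equation}
If $F=0$, then also
\begin{equation}\label{lin2}
\sup_{t\le T}t\|\nabla\xi\|^2+\int_0^Tt\big(\|\cL\xi\|^2+\|\partial_t\xi\|^2\big)\dd t\le M\|\xi(0)\|^2,
\end{equation}
where $M$ depends in addition on the stated norms of $\Bv$ and $\nabla\theta$.
\end{lemma}
\begin{proof}
The bilinear form in \eqref{lin} is bounded on $\V\times\V$. Moreover, $(\xi\Bv,\nabla\xi)=0$ and $|(\theta U\xi,\nabla\xi)|\le\frac12\|\xi\|\|\nabla\xi\|$. The Galerkin method with the eigenfunctions of $\cL$ and the energy identity therefore give existence, uniqueness and \eqref{lin1}. By Lemma \ref{lem-U}(b),
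\[
\|\Bv\cdot\nabla\xi+U\xi\cdot\nabla\theta\|\le M\|\Bv\|_{L^6}\|\nabla\xi\|^{1/2}\|\cL\xi\|^{1/2}+M\|\nabla\theta\|_{L^3}\|\nabla\xi\| .
\]
Testing the Galerkin equations with $t\cL\xi$ and using the inequalities of Young and Gronwall, we obtain \eqref{lin2}. The bound on $\partial_t\xi$ is read off from the equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-wp}]
Replace $\phi\,U\phi$ in \eqref{weak} by $\widehat\phi\,U\phi$, where $\widehat\phi$ is the truncation of $\phi$ to $[-\frac12,\frac12]$. This term is continuous from $L^2$ to $L^2$ and has norm at most $\frac12\|\phi\|$. The Galerkin method and the Aubin--Lions lemma thus give a global solution of the truncated problem. We test with $\eta=(\pm\phi-\frac12)_+\in\V$. The advective term vanishes by \eqref{divfree}, and
\begin{equation}\label{maxp}
\frac12\frac{\dd}{\dd t}\|\eta\|_b^2+\|\sqrt\kappa\,\nabla\eta\|^2=0 .
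\end{equation}
Hence a solution starting in $X$ stays in $X$ and solves \eqref{weak}.

For two solutions $\phi,\widetilde\phi$ with difference $\zeta=\widetilde\phi-\phi$, we have
\begin{equation}\label{diff}
\widetilde\phi\,U\widetilde\phi-\phi\,U\phi=\zeta\,U\widetilde\phi+\phi\,U\zeta .
\end{equation}
Since $\zeta^2\in H^1$, we have $(\zeta U\widetilde\phi,\nabla\zeta)=0$, and so
\begin{equation}\label{lip}
\frac{\dd}{\dd t}\|\zeta\|_b^2+\|\nabla\zeta\|^2\le\frac14\|\zeta\|_b^2 .
\end{equation}
This gives uniqueness and continuity. Comparison with $\phi_c$ also gives $\int_t^{t+1}\|\nabla\phi\|^2\dd s\le M$.

Applying \eqref{lip} to the horizontal translates of $\phi$, we find $\|\nabla_h\phi(t)\|_b\le e^{(t-s)/8}\|\nabla_h\phi(s)\|_b$. We average over $s\in(t-1,t)$ and use Lemma \ref{lem-U}(b) to get $\|U\phi(t)\|_{L^6}\le M$ for $t\ge1$. The function $\phi-\phi_c$ solves \eqref{lin} with $\Bv=U\phi$, $\theta=\phi_c$ and $F=0$. Hence \eqref{lin2} gives
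\[
\|\nabla\phi(t)\|^2+\int_t^{t+1}\big(\|\nabla\phi\|_{L^6}^2+\|\partial_t\phi\|^2\big)\dd s\le M,\qquad t\ge2 .
\]
Applying \eqref{lip} to time translates, we obtain in the same way $\|\partial_t\phi(t)\|\le M$ for almost every $t\ge3$. This proves \eqref{reg}. Since $S(2)X$ is precompact in $X$, the attractor exists by \cite[Theorem I.1.1]{Te}.
\end{proof}

\begin{remark}\label{rem-same}
Identity \eqref{maxp} also holds for a solution of \eqref{weak} on $(-\infty,0]$ that is bounded in $H^1$ and is not assumed to lie in $X$. By the Poincar\'e inequality it forces $\eta=0$, so such a solution lies on $\A$. The attractor of \cite{SWW} is invariant and bounded in $H^1$, and so is $\A$. For constant porosity the two sets therefore coincide, up to the fixed profile subtracted in \cite{SWW}.
\end{remark}

\section{Asymptotics in the Long-time Regime}

For $a\in\A$ and $\phi(t)=S(t)a$, let $S'(t,a)$ be the solution operator of \eqref{lin} with $\Bv=U\phi$, $\theta=\phi$ and $F=0$. By \eqref{lin2} it is compact in $L^2_b$ for $t>0$. For a compact operator with singular values $\alpha_1\ge\alpha_2\ge\cdots$, put $\omega_d=\alpha_1\cdots\alpha_n\alpha_{n+1}^{d-n}$, where $n=\lfloor d\rfloor$. This quantity is submultiplicative \cite[Chapter V]{Te}.

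\begin{definition}
Let $\bar\omega_d(t)=\sup_{a\in\A}\omega_d(S'(t,a))$. The Lyapunov dimension of $\A$ is
\[
\dL\A=\inf\{d>0:\ \bar\omega_d(t)<1\text{ for some }t>0\}.
\]
\end{definition}

\begin{theorem}\label{thm-usc}
Let $\A_0$ and $\A_\varepsilon$ be the attractors of the sharp and diffuse interface models, with arbitrary porosities. Then
\[
\lim_{\varepsilon\to0}\ \sup_{a\in\A_\varepsilon}\ \inf_{a'\in\A_0}\|a-a'\|_{H^1}=0,\qquad\limsup_{\varepsilon\to0}\dL\A_\varepsilon\le\dL\A_0 .
\]
\end{theorem}

Both statements follow from one compactness lemma.

\begin{lemma}\label{lem-comp}
Let $(K_n,b_n,D_n)\to(K,b,D)$ almost everywhere, with $1\le 1/K_n,b_n,D_n\le\chi$, and let $a_n$ lie on the attractor of the $n$-th medium. Then, along a subsequence, $a_n\to a\in\A$ in $H^1$, and $S_n'(T,a_n)\to S'(T,a)$ in operator norm on $L^2$ for every $T>0$.
\end{lemma}
\begin{proof}
For fixed $f$, the pressures in \eqref{divfree} satisfy $\|\nabla(p_n-p)\|\le\chi\|(K_n-K)(\nabla p+f\Be_z)\|\to0$. Hence the Darcy operators $U^{(n)}$ converge strongly to $U$.

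Let $\phi_n$ be a complete solution with $\phi_n(0)=a_n$. By \eqref{reg} and the Arzel\`a--Ascoli theorem, a subsequence converges to some $\phi$ in $C_{\rm loc}(\mathbb R;L^2)$, and weakly in $H^1$ at each time. We can pass to the limit in \eqref{weak}, so $a:=\phi(0)\in\A$. The equation and \eqref{reg} give $|(\kappa_n\nabla\phi_n(t),\nabla\eta)|\le M\|\eta\|_{L^3}$ for $\eta\in\V$. This holds for almost every $t$, and then for every $t$ by weak continuity. Therefore
\[
\|\nabla(a_n-a)\|^2\le M\|a_n-a\|_{L^3}-(\kappa_n\nabla a,\nabla(a_n-a))\to0 .
\]

Now let $\xi_n^0\rightharpoonup\xi^0$ weakly in $L^2$, and put $\xi_n(t)=S_n'(t,a_n)\xi_n^0$. By Lemma \ref{lem-lin}, this sequence is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;\V)$ and precompact in $C([\tau,T];L^2)$ for each $\tau>0$. Every limit solves the time-integrated form of the limiting linear problem with datum $\xi^0$. Hence $\xi_n(T)\to S'(T,a)\xi^0$ in $L^2$. Since $S'(T,a)$ is compact, $(S_n'(T,a_n)-S'(T,a))\xi_n^0\to0$. The same holds along any further subsequence, and the unit ball is weakly compact. The convergence therefore holds in operator norm.
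\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-usc}]
The first statement is immediate from Lemma \ref{lem-comp}. Suppose that $\bar\omega_d^{\,0}(t)<1$ for the sharp interface model. By submultiplicativity, $\bar\omega_d^{\,0}(T)<\chi^{-d}$ for some multiple $T$ of $t$. Singular values computed with the weights $b$ and $b^\varepsilon$ differ by a factor of at most $\chi$, and they are continuous in the operator norm. Lemma \ref{lem-comp} therefore gives $\limsup_{\varepsilon\to0}\bar\omega_d^{\,\varepsilon}(T)\le\chi^d\bar\omega_d^{\,0}(T)<1$. Thus $\dL\A_\varepsilon\le d$ for small $\varepsilon$.
\end{proof}

\section{Upper Bounds for the Dimension}

We write $\df$ for the fractal (upper box-counting) dimension. The following form of the volume contraction theorem is due to Chepyzhov and Ilyin \cite{CI}.

\begin{theorem}\label{thm-CI}
Let $\A$ be a compact subset of a Hilbert space with $S\A=\A$. Suppose that there are compact operators $S'(a)$, depending continuously in norm on $a\in\A$, such that
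\[
\|S\widetilde a-Sa-S'(a)(\widetilde a-a)\|=o(\|\widetilde a-a\|)\quad\text{uniformly for }a,\widetilde a\in\A .
\]
If $\sup_{a\in\A}\omega_d(S'(a))<1$, then $\df\A\le d$.
\end{theorem}

Our main result applies in particular to $\A_\varepsilon$ for every $\varepsilon\ge0$.

\begin{theorem}\label{thm-upper}
For every layered medium, the fractal dimension of $\A$ is the same in all the spaces $H^s(\Omega)$, $0\le s\le1$, and $\df\A\le\dL\A$. Moreover:
\begin{enumerate}
\item[\rm(i)] If $\Rb<4$, then $\A=\{\phi_c\}$ and $\dL\A=0$.
\item[\rm(ii)] If $(-H,0)$ splits into $l$ intervals on which $b$ is monotone, then
\[
\dL\A\le\Gamma^2\big(25\,\Ra^{12/5}+2l\,\Ra^{8/5}\big).
\]
\item[\rm(iii)] If $b$ is constant, then $\dL\A\le25\,\Gamma^2\,\Ra^2\,\Rb^{\,2/5}$.
\end{enumerate}
\end{theorem}

We first prove the differentiability required by Theorem \ref{thm-CI}.

\begin{lemma}[Differentiability]\label{lem-diff}
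For $T>0$ and $a,\widetilde a\in\A$,
\begin{gather*}
\|S(T)\widetilde a-S(T)a\|_{H^1}\le M\|\widetilde a-a\|,\\
\|S(T)\widetilde a-S(T)a-S'(T,a)(\widetilde a-a)\|\le M\|\widetilde a-a\|^{5/3}.
\end{gather*}
The map $a\mapsto S'(T,a)$ is continuous in operator norm.
\end{lemma}
\begin{proof}
By \eqref{diff}, the difference $\zeta$ of the two solutions solves \eqref{lin} with $(\Bv,\theta,F)=(U\widetilde\phi,\phi,0)$. The first estimate follows from \eqref{reg} and \eqref{lin2}. The same function solves \eqref{lin} with $(\Bv,\theta,F)=(U\phi,\phi,\zeta U\zeta)$. Since $|\zeta|\le1$,
\[
\int_0^T\|\zeta U\zeta\|^2\dd t\le\int_0^T\|\zeta\|_{L^3}^2\|U\zeta\|_{L^6}^2\dd t\le M\sup_{t\le T}\|\zeta\|^{4/3}\int_0^T\|\nabla\zeta\|^2\dd t\le M\|\zeta(0)\|^{10/3}.
\]
The second estimate is now \eqref{lin1} applied to $\zeta-S'(\cdot,a)\zeta(0)$. Continuity is Lemma \ref{lem-comp} for a constant sequence of media.
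\end{proof}

Next we bound the mean dissipation. In the original variables this is a Nusselt number bound that is linear in $\Ra$, as in \cite{DC}, with a constant that does not depend on the medium.

\begin{lemma}[Mean dissipation]\label{lem-flux}
If $\Rb\ge1$, every solution satisfies
\[
\int_0^t\|\sqrt\kappa\,\nabla\phi\|^2\dd s\le3L^2t+\chi|\Omega|,\qquad\forall\,t\ge0 .
\]
\end{lemma}
\begin{proof}
Since $\int\kappa^{-1}\dd z\ge1$, there is $r_0>0$ for which $r=\min\{\kappa^{-1},r_0\}$ has integral one. Let $J=\{z:\kappa^{-1}>r_0\}$. Then
\[
\kappa r\le1,\qquad r_0|J|\le1,\qquad\int_{J^c}\kappa^{-1}\dd z\le1 .
\]
Let $\tau(z)$ have the same boundary values as $\phi$, with $\tau'=\pm r$. Put $Y=\|\sqrt\kappa\,\nabla\phi\|$ and $w=U\phi\cdot\Be_z$. Testing \eqref{weak} with $\phi-\tau$ gives
\begin{equation}\label{bg}
\frac12\frac{\dd}{\dd t}\|\phi-\tau\|_b^2+Y^2=(\kappa\partial_z\phi,\tau')-(\phi w,\tau')\le LY+\frac L2\|\sqrt r\,w\| .
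\end{equation}
Write $w=w_1+w_2$, where $w_1$ and $w_2$ are the vertical components of $U(1_J\phi)$ and $U(1_{J^c}\phi)$. By \eqref{U},
\[
\|\sqrt r\,w_1\|^2\le r_0\|1_J\phi\|^2\le L^2/4 .
\]
By Lemma \ref{lem-U}(a) and the Cauchy--Schwarz inequality, at every height $z$,
\[
\|w_2(\cdot,z)\|_{L^2(\mathbb T^2)}^2\le\frac12\int_{J^c}\sum_k|k||\phi_k(s)|^2\dd s
\le\frac L4\int_{J^c}\|\nabla_h\phi(\cdot,s)\|_{L^2(\mathbb T^2)}\dd s\le\frac{LY}4 .
\]
Hence $\|\sqrt r\,w\|\le\frac12L+\frac14(L+Y)$. The right side of \eqref{bg} is then at most $\frac98LY+\frac38L^2\le\frac12Y^2+\frac32L^2$. It remains to integrate in time and use $|\phi-\tau|\le1$.
\end{proof}

The central estimate shows that the dissipation controls the trace of the buoyancy term on subspaces of any dimension.

\begin{lemma}[Trace inequality]\label{lem-trace}
Let $H\ge4$ and $\phi\in X$ with $\phi-\phi_c\in\V$. If $\eta_1,\dots,\eta_n\in\V$ are orthonormal in $L^2_b$, then
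\[
\sum_{j=1}^n|(\phi\,U\eta_j,\nabla\eta_j)|\le\frac12\sum_{j=1}^n\|\nabla\eta_j\|^2+30\|\nabla\phi\|^2 .
\]
\end{lemma}
\begin{proof}
Since $b\ge1$, Bessel's inequality gives
\begin{equation}\label{bessel}
\sum_j|(f,\eta_j)|^2\le\|f/b\|_b^2\le\|f\|^2 .
\end{equation}
It follows that $\sum_j\|G\eta_j\|^2\le\|G\|_{\rm HS}^2$ for every Hilbert--Schmidt operator $G$ on $L^2$.

The Dirichlet Laplacian has the orthonormal eigenfunctions
\[
e=L^{-1}e^{ik\cdot x}s_m(z),\qquad s_m=\sqrt{2/H}\,\sin(m\pi z/H),\quad m\ge1,
\]
with eigenvalues $\mu_e=|k|^2+(m\pi/H)^2$. Let $P$ be the orthogonal projection onto those with $\mu_e\le4$, and let $Q=1-P$. Then $2\|Q\eta\|\le\|\nabla Q\eta\|\le\|\nabla\eta\|$. Put $\Sigma=\sum_j\|\nabla\eta_j\|^2$ and $B(\xi,\eta)=(\phi\,U\xi,\nabla\eta)$, and decompose
\[
B(\eta_j,\eta_j)=B(Q\eta_j,Q\eta_j)+B(\eta_j,P\eta_j)+B(P\eta_j,Q\eta_j).
\]

\emph{Step 1: high frequencies.} By \eqref{U} and $|\phi|\le\frac12$,
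\begin{equation}\label{t1}
\sum_j|B(Q\eta_j,Q\eta_j)|\le\tfrac14\Sigma .
\end{equation}

\emph{Step 2: low frequencies.} There is no eigenvalue below $(\pi/H)^2$. Since $L\ge H$, the number of eigenvalues $\mu_e\le\mu$ is therefore at most $(2L\sqrt\mu/\pi)^2H\sqrt\mu/\pi=4|\Omega|\mu^{3/2}/\pi^3$. Summation by parts gives $\sum_{\mu_e\le4}\mu_e^{-1}\le24|\Omega|/\pi^3\le|\Omega|$. By \eqref{divfree},
\[
B(\eta_j,P\eta_j)=-\sum_{\mu_e\le4}(\eta_j,e)\,\beta_{j,e},\qquad\beta_{j,e}=\int_\Omega U\eta_j\cdot e\nabla\phi .
\]
From \eqref{U} and \eqref{bessel} we get $\sum_j|\beta_{j,e}|^2\le\|e\nabla\phi\|^2\le2\|\nabla\phi\|^2/|\Omega|$. Hence
\begin{equation}\label{t2}
\sum_j|B(\eta_j,P\eta_j)|\le\Big(\sum_{j,e}\mu_e|(\eta_j,e)|^2\Big)^{1/2}\Big(\sum_{\mu_e\le4}\frac1{\mu_e}\sum_j|\beta_{j,e}|^2\Big)^{1/2}\le\sqrt{2\Sigma}\,\|\nabla\phi\| .
\end{equation}

\emph{Step 3: the density of the low-frequency velocities.} The function $\varrho=\sum_{\mu_e\le4}|Ue|^2$ depends only on $z$. We claim that
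\begin{equation}\label{dens}
\int_I\varrho\dd z\le7\quad\text{for every interval }I\subset(-H,0)\text{ with }|I|\le1 .
\end{equation}
Fix $k$. If $f$ vanishes on $I$, then $\cT_kf$ solves the homogeneous form of \eqref{ode} on $I$. Thus $1_IU_k1_{I^c}$ has rank at most two. Its norm is at most one, so its squared Hilbert--Schmidt norm is at most two. Consequently
\[
\sum_{m\le2H/\pi}\|1_IU_ks_m\|^2\le2\|1_IU_k1_{I^c}\|_{\rm HS}^2+2\sum_{m\le2H/\pi}\|1_Is_m\|^2\le4+\frac8\pi\le7 .
\]
There are at most $(1+2L/\pi)^2\le L^2$ wave vectors with $|k|\le2$, and $|Ue|^2=L^{-2}|U_ks_m|^2$. This proves \eqref{dens}.

\emph{Step 4: the mixed term.} Extend $\phi$ to $z>0$ by the constant $c_0$, and set
\[
\bar\phi(x,z)=\int_z^{z+1}\phi(x,s)\dd s,\qquad\Phi(x,z)=\Big(\int_z^{z+1}|\nabla\phi(x,s)|^2\dd s\Big)^{1/2}.
\]
Then $|\phi-\bar\phi|\le\Phi$ and $|\nabla\bar\phi|\le\Phi$. With $\Bv_j=UP\eta_j$, \eqref{divfree} gives
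\[
|B(P\eta_j,Q\eta_j)|=\big|((\phi-\bar\phi)\Bv_j,\nabla Q\eta_j)-(\Bv_j\cdot\nabla\bar\phi,Q\eta_j)\big|\le\tfrac32\|\Phi\Bv_j\|\|\nabla\eta_j\| .
\]
By \eqref{bessel}, Fubini's theorem and \eqref{dens},
\[
\sum_j\|\Phi\Bv_j\|^2\le\|\Phi UP\|_{\rm HS}^2=\int_\Omega\Phi^2\varrho\le7\|\nabla\phi\|^2 .
\]
Hence $\sum_j|B(P\eta_j,Q\eta_j)|\le\frac32\sqrt{7\Sigma}\,\|\nabla\phi\|$. We add this to \eqref{t1} and \eqref{t2}. The lemma follows from Young's inequality, because $(\sqrt2+\frac32\sqrt7)^2<30$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-upper}]
By Lemma \ref{lem-diff}, $S(1)$ is a Lipschitz map from $\A$ with the $L^2$ metric onto $\A$ with the $H^1$ metric. Hence the fractal dimension does not depend on $s$. The same lemma allows us to apply Theorem \ref{thm-CI} in $L^2_b$, which gives $\df\A\le\dL\A$.

To prove (i), let $\xi$ be either $\phi-\phi_c$ for a solution $\phi$, or a solution of the problem linearized at $\phi_c$. In both cases Lemma \ref{lem-U}(a) and the bound $2\|\xi_k\|_{L^\infty}\le\int|\xi_k'|\dd z$ give
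\[
\frac12\frac{\dd}{\dd t}\|\xi\|_b^2+\|\sqrt\kappa\,\nabla\xi\|^2\le\sum_k\int_{-H}^0g\,|\cT_k\xi_k||\xi_k|\dd z\le\sum_k\|\xi_k\|_{L^\infty}^2\le\frac{\Rb}4\|\sqrt\kappa\,\partial_z\xi\|^2 .
\]
If $\Rb<4$, then $\xi$ decays at a fixed exponential rate, and (i) follows.

We may now assume $L\ge H\ge\Rb\ge4$. Let $\phi(t)=S(t)a$ with $a\in\A$. Let $V_n(t)$ be the $n$-dimensional volume in $L^2_b$ spanned by $n$ solutions of the linearized problem, and let $\eta_1,\dots,\eta_n$ be an $L^2_b$-orthonormal basis of their span at time $t$. The Gram matrix of these solutions is absolutely continuous, and $(\eta_jU\phi,\nabla\eta_j)=0$. As long as $V_n>0$, Lemma \ref{lem-trace} and the min--max principle give, for almost every $t$,
\[
\frac{\dd}{\dd t}\log V_n=\sum_{j=1}^n\Big[-\|\sqrt\kappa\,\nabla\eta_j\|^2+(\phi\,U\eta_j,\nabla\eta_j)\Big]\le-\frac12\sum_{j=1}^n\lambda_j+30\|\nabla\phi\|^2 .
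\]
For every $\lambda>0$ we have $\sum_{j\le n}\lambda_j\ge\lambda(n-\cN(\lambda))$. Lemma \ref{lem-flux} therefore yields
\[
\log\omega_d(S'(t,a))\le\Big(90L^2-\frac\lambda2\big(d-\cN(\lambda)\big)\Big)t+30\chi|\Omega|
\]
for integers $d\ge0$. Both sides are affine in $d$ between consecutive integers, so this holds for all $d\ge0$. Letting $t\to\infty$, we obtain
\begin{equation}\label{master}
\dL\A\le\cN(\lambda)+\frac{180L^2}{\lambda},\qquad\forall\,\lambda>0 .
\end{equation}

For (ii), take $\lambda=9H^{-2/5}$. Then $L\sqrt\lambda\ge3\cdot4^{4/5}\ge9$, and $(\frac19+\frac1\pi)^2\le\frac5{27}$. Lemma \ref{lem-count}(a) gives
\[
\dL\A\le\frac5{27}L^2\lambda\,(l+H\sqrt\lambda)+20L^2H^{2/5}=L^2\Big(25H^{2/5}+\frac53\,lH^{-2/5}\Big).
\]
For (iii), take $\lambda=9\,\Rb^{\,-2/5}$. Lemma \ref{lem-count}(b) gives $\dL\A\le(\frac{27}8+20)L^2\,\Rb^{\,2/5}$. Since $H=\Ra$ and $L=\Gamma\Ra$, both bounds follow.
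\end{proof}

\begin{remark}
If $L<H$, then (ii) and (iii) hold with $\Gamma$ replaced by $2$. Indeed, an $L$-periodic solution also has a period in $[H,2H)$, and singular values do not increase under restriction to an invariant subspace.
\end{remark}

\section{Lower Bounds and Optimality}

In this section $c_0>c_{-H}$, so that the heavy fluid is on top and $\phi_c'=g$. We consider two families of two-layer media. In both, $K$ is constant, the interface lies at depth $241\delta$, and $0\le\varepsilon\le\delta$, where $\delta=H/\Ra$ in the original units.
\begin{itemize}
\item[(D)] The porosity is constant, and the lower layer has $\Ra$ times the diffusivity of the upper layer.
\item[(P)] The diffusivity is constant, and the lower layer has $\Ra$ times the porosity of the upper layer.
\end{itemize}
In the units \eqref{units}, both families have $K=1$ and a monotone $\kappa$, with
\begin{equation}\label{media}
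\kappa=1\ \text{ on }(-240,0),\qquad\kappa=H\ \text{ on }(-H,-242),\qquad240\le\Rb\le243 .
\end{equation}

\begin{theorem}\label{thm-lower}
There are constants $c,C>0$ such that the following hold for all $\Ra\ge C$ and $\Gamma\ge1$. The constants are absolute in \textup{(i)} and \textup{(ii)}, and depend only on $\chi$ in \textup{(iii)}.
\begin{enumerate}
\item[\rm(i)] For the media \textup{(D)}, $\;c\,\Gamma^2\Ra^2\le\df\A_\varepsilon\le225\,\Gamma^2\Ra^2$.
\item[\rm(ii)] For the media \textup{(P)}, $\;c\,\Gamma^2\Ra^{12/5}\le\dL\A_\varepsilon\le27\,\Gamma^2\Ra^{12/5}$.
\item[\rm(iii)] For every layered medium with contrasts at most $\chi$, $\;\df\A\ge c\,\Gamma^2\Ra^{3/2}$.
\end{enumerate}
\end{theorem}

All three lower bounds come from the generator $\cM$ of $S'(t,\phi_c)$. It is a bounded perturbation of $-\cL$, so it is sectorial and has compact resolvent. On the $k$-th Fourier mode it acts by
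\[
\cM_k=-\cL_k+\cE_k,\qquad\cE_k=b^{-1}g\,\cT_k .
\]
Eigenvalues are counted with algebraic multiplicity.

\begin{lemma}\label{lem-unst}
If $\cM$ has $N$ eigenvalues with positive real part, then $\df\A\ge N$.
\end{lemma}
\begin{proof}
This is the classical unstable manifold argument \cite{BV,He}. Fix $\alpha\in(\frac34,1)$. Lemma \ref{lem-U}(b) gives $\|\nabla\psi\|_{L^3}\le M\|\psi\|^{1/4}\|\cL\psi\|^{3/4}$, and hence $\operatorname{dom}\cL^\alpha\subset W^{1,3}$. Thus $\mathcal Q(\psi)=-b^{-1}U\psi\cdot\nabla\psi$ is a bounded quadratic map from $\operatorname{dom}\cL^\alpha$ to $L^2$. The equation for $\psi=\phi-\phi_c$ is $\partial_t\psi=\cM\psi+\mathcal Q(\psi)$.

Let $\Pi$ be the spectral projection for the eigenvalues with positive real part, and let $\gamma>0$ be smaller than all these real parts. For small $\xi\in\operatorname{ran}\Pi$, the contraction principle solves
\[
\psi(t)=e^{t\cM}\xi+\int_0^te^{(t-s)\cM}\Pi\mathcal Q(\psi)\dd s+\int_{-\infty}^te^{(t-s)\cM}(1-\Pi)\mathcal Q(\psi)\dd s,\qquad t\le0,
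\]
in the norm $\sup_{t\le0}e^{-\gamma t}\|\cL^\alpha\psi(t)\|$. By Remark \ref{rem-same}, $\phi_c+\psi(0)\in\A$. Since $\Pi\psi(0)=\xi$, the Lipschitz image $\Pi(\A-\phi_c)$ contains an $N$-dimensional ball.
\end{proof}

The operators $\cM_k$ are in general not self-adjoint. To count their positive eigenvalues we use the theorem of Kellogg, Gantmacher and Krein; see \cite{GK}, and \cite{Pi} for non-symmetric kernels. Call a continuous kernel $G$ on a compact interval \emph{oscillatory} if, for all increasing tuples $(x_i)$, $(y_j)$ of interior points of the same length,
\[
\det[G(x_i,y_j)]\ge0\quad\text{and}\quad\det[G(x_i,x_j)]>0 .
\]
The theorem states that the nonzero eigenvalues of such a kernel form an infinite sequence and are positive and algebraically simple. The Dirichlet Green kernel of a positive Sturm--Liouville operator is oscillatory, since it has the form $y_-(\min\{z,s\})\,y_+(\max\{z,s\})$ with $y_\pm>0$ and $y_-/y_+$ strictly increasing in the interior \cite{GK}.

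\begin{lemma}\label{lem-osc}
For $k\ne0$ and $\sigma\ge0$, the nonzero eigenvalues of $\cG_{k,\sigma}=(A_k+\sigma b)^{-1}g\,\cT_k$ are simple and form a sequence $\nu_1(\sigma)>\nu_2(\sigma)>\cdots>0$. If $\nu_n(\sigma_0)>1$, then $\cM_k$ has $n$ distinct real eigenvalues larger than $\sigma_0$.
\end{lemma}
\begin{proof}
Let $G_1,G_2$ be the kernels of $(A_k+\sigma b)^{-1}$ and $\cT_k$. The kernel of $\cG_{k,\sigma}$ is oscillatory, because
\[
\det[\cG_{k,\sigma}(x_i,y_j)]=\int_{s_1<\dots<s_n}\det[G_1(x_i,s_m)]\det[G_2(s_m,y_j)]\prod_mg(s_m)\dd s ,
\]
and for $x=y$ the integrand is positive near $s=x$. The operator $\cG_{k,\sigma}$ is norm-continuous in $\sigma$ and tends to zero as $\sigma\to\infty$. Hence each $\nu_j$ is continuous and tends to zero. For $j\le n$ there is thus $\sigma_j>\sigma_0$ with $\nu_j(\sigma_j)=1$. These numbers are distinct, since the $\nu_j$ are strictly ordered. Finally, $\cG_{k,\sigma}f=f$ is equivalent to $\cM_kf=\sigma f$.
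\end{proof}

The thin upper layer supplies many modes that grow at a rate of order one.

\begin{lemma}[Growing modes]\label{lem-fast}
Let $k_0=\pi/240$. For the media \textup{(D)} and \textup{(P)} and $k_0\le|k|\le2k_0$, the operator $\cM_k$ has a real eigenvalue larger than $k_0^2$.
\end{lemma}
\begin{proof}
Let $f=|\sin k_0z|\,1_{(-240,0)}$ and $\sigma=k_0^2$. The operators $\cT_k$ and $(A_k+\sigma b)^{-1}$ preserve positivity, and $K=b=\kappa=1$ on $(-240,0)$. The maximum principle on that interval gives
\[
\cT_kf\ge\frac{|k|^2}{|k|^2+k_0^2}\,f\ge\frac f2,\qquad(A_k+\sigma b)^{-1}f\ge\frac f{|k|^2+2k_0^2}\ge\frac f{6k_0^2}.
\]
Also $g\ge1/243$ there, by \eqref{media}. Hence $\cG_{k,\sigma}f\ge f/(2916k_0^2)\ge\frac32f$. By iteration, the spectral radius $\nu_1(\sigma)$ is at least $\frac32$, and Lemma \ref{lem-osc} applies.
\end{proof}

For the media (P), the lower layer supplies a much larger number of weakly damped modes.

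\begin{lemma}[Slow modes]\label{lem-slow}
There are absolute constants $c,\Lambda>0$ with the following property. Consider a medium \textup{(P)} with $H$ large, and put $t=H^{2/5}$. If $|k|\le10^{-3}t^{-1/2}$, then $\cM_k$ has at least $cH/\sqrt t$ eigenvalues with real part at least $-\Lambda/t$.
\end{lemma}
\begin{proof}
We first show that $\cE_k$ is small. Let $I=(-242,0)$. Since $K=1$, comparison with the Green kernel of $-\partial_z^2$ gives $0\le\cT_k(z,s)\le|k|^2|z|$. Hence $\|1_I\cT_k^{1/2}\|^2=\|1_I\cT_k1_I\|\le242^2|k|^2$. We have $g\le1$, and $b=H$ outside $I$. The norm of $\cE_k$ on $L^2_b$ therefore satisfies
\[
\|\cE_k\|\le\|b^{-1/2}\cT_k^{1/2}\|^2\le242^2|k|^2+\frac1H\le\frac1{3t}.
\]

Since $D=1$, we have $\cL_k=\cL_0+|k|^2$. The $n$-th eigenvalue of $\cL_0$ is at most $(2\pi n/H)^2$, as test functions supported in $(-H,-H/2)$ show. It is at least $(n-1)^2/H^2$, by \eqref{poinc} applied on $n-1$ equal intervals. Thus $Z(s)=\Tr e^{-s\cL_k}$ satisfies
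\[
cH/\sqrt t\le Z(t)\le Z(t/2)\le CH/\sqrt t .
\]
If $s_0+\dots+s_m=s$, H\"older's inequality in the Schatten classes bounds the trace norm of $e^{-s_0\cL_k}\cE_k\cdots\cE_ke^{-s_m\cL_k}$ by $\|\cE_k\|^mZ(s)$. Summing the Dyson series, we obtain
\[
\|e^{s\cM_k}-e^{-s\cL_k}\|_{\rm tr}\le(e^{s\|\cE_k\|}-1)Z(s)\le\tfrac12Z(s),\qquad0<s\le t .
\]
Let $\sigma_j$ be the eigenvalues of $\cM_k$. For a trace class operator, the eigenvalues sum to the trace (Lidskii's theorem), and their moduli sum to at most the trace norm (Weyl's inequality); see \cite{Si}. Hence
\[
\sum_je^{t\re\sigma_j}\ge\tfrac12Z(t),\qquad\sum_je^{t\re\sigma_j/2}\le\tfrac32Z(t/2).
\]
Since $\re\sigma_j\le\|\cE_k\|$, it follows that
\[
\tfrac12Z(t)\le e^{1/3}\,\#\{j:\re\sigma_j\ge-\Lambda/t\}+\tfrac32e^{-\Lambda/2}Z(t/2).
\]
For a large absolute constant $\Lambda$ the last term is at most $\frac14Z(t)$, which proves the lemma.
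\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
The upper bounds follow from Theorem \ref{thm-upper}, since $243^{2/5}=9$ and $b$ is monotone.

(i) For large $L$, the annulus in Lemma \ref{lem-fast} contains at least $cL^2=c\,\Gamma^2\Ra^2$ wave vectors. The claim follows from Lemma \ref{lem-unst}.

(ii) The eigenvalues from Lemma \ref{lem-fast} have sum at least $c_1L^2$. Lemma \ref{lem-slow} applies to at least $cL^2/t$ other wave vectors. It gives at least $c_2L^2Ht^{-3/2}=c_2L^2t$ further eigenvalues with real part at least $-\Lambda/t$. Add $\lfloor\min\{c_2,c_1/\Lambda\}L^2t\rfloor$ of these to the first group. We obtain $N\ge cL^2t$ eigenvalues whose real parts have a nonnegative sum.

Order all eigenvalues $\sigma_j$ of $\cM$ by decreasing real part. Then $\sum_{j\le n}\re\sigma_j\ge0$ for $n=N$, and hence for every $n\le N$. Weyl's product inequality \cite{Si} gives
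\[
\omega_n(S'(s,\phi_c))\ge\exp\Big(s\sum_{j\le n}\re\sigma_j\Big)\ge1,\qquad s>0,\quad n\le N .
\]
The same bound follows for non-integer indices up to $N$. Thus $\dL\A_\varepsilon\ge N\ge cL^2H^{2/5}=c\,\Gamma^2\Ra^{12/5}$.

(iii) The constants now depend on $\chi$, and $c/H\le g\le C/H$. Let $|k|\ge8/H$ and $\rho=1/(H|k|^2)$. Let $G$ be the Dirichlet Green operator of $f\mapsto-(\beta f')'+|k|^2\beta f$, where $\beta$ is $\kappa$ or $1/K$. Its $n$-th eigenvalue is at most $(|k|^2+(n\pi/H)^2)^{-1}$. Therefore $\|G\|\le|k|^{-2}$ and $\|G\|_{\rm HS}^2\le H/(4|k|^3)$, and the eigenvalues $\nu_j=\nu_j(0)$ of $\cG_{k,0}$ satisfy
\begin{equation}\label{nu}
\nu_1\le C\rho,\qquad\sum_j\nu_j\le\|\cG_{k,0}\|_{\rm tr}\le C\rho|k|H .
\end{equation}

Let $s$ be at distance at least $1/|k|$ from the endpoints. Testing with a tent function gives
\[
G(s,s)=\max_{f\in H^1_0\setminus\{0\}}\frac{f(s)^2}{\int\beta(f'^2+|k|^2f^2)\dd z}\ge\frac c{|k|}.
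\]
Moreover $\|\partial_zG(\cdot,s)\|^2\le G(s,s)$, so $G(z,s)\ge\frac12G(s,s)$ whenever $|z-s|\le\frac14G(s,s)$. It follows that $\cG_{k,0}(z,z')\ge c\rho|k|$ for $z,z'\in(-\frac34H,-\frac14H)$ with $|z-z'|\le c/|k|$. The kernel is nonnegative, and so
\[
\sum_j\nu_j^2=\iint\cG_{k,0}(z,z')\,\cG_{k,0}(z',z)\dd z\dd z'\ge c\rho^2|k|H .
\]
With $n_k=\#\{j:\nu_j>1\}$, this and \eqref{nu} give $c\rho^2|k|H\le C\rho^2n_k+C\rho|k|H$. Hence there is $\rho_0=\rho_0(\chi)$ such that $n_k\ge c|k|H$ whenever $\rho\ge\rho_0$. For large $H$, at least $cL^2/H$ wave vectors satisfy $\rho_0\le\rho\le4\rho_0$, and each has $n_k\ge cH^{1/2}$. Lemmas \ref{lem-unst} and \ref{lem-osc} now give $\df\A\ge cL^2H^{-1/2}=c\,\Gamma^2\Ra^{3/2}$.
\end{proof}

\section{Conclusion}

For a fixed number of layers, the attractors of the sharp and diffuse interface models have dimension $O(\Gamma^2\Ra^{12/5})$, uniformly in the transition width and in the material contrasts. The proof shows where the exponent comes from. In the units \eqref{units}, buoyancy expands volumes at a total rate of at most a constant times $L^2$, while diffusion contracts $n$-dimensional volumes at a rate of order $n^{5/3}|\Omega|^{-2/3}$. The two rates balance at $n\asymp L^2H^{2/5}$, and the media (P) realize both. Volume contraction on the attractor therefore cannot give a smaller exponent for the whole class of layered media. For a fixed medium at large Rayleigh number, the fractal dimension is comparable to the horizontal area, uniformly in $\varepsilon$.

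The best exponent for the fractal dimension remains open. Over all media with a fixed number $l\ge2$ of layers, it lies between $2$ and $12/5$. Our extremal media have contrasts that grow with $\Ra$, and for a fixed medium we only place the exponent between $3/2$ and $12/5$. We also do not know whether the Lyapunov dimension can reach the order $\Ra^{12/5}$ when the porosity is constant.

\appendix
\section{Eigenvalue counts}

\begin{lemma}\label{lem-count}
Let $\lambda>0$.

\textup{(a)} If $(-H,0)$ splits into $l$ intervals on which $b$ is monotone, then
\[
\cN(\lambda)\le(1+L\sqrt\lambda/\pi)^2(l+H\sqrt\lambda).
\]

\textup{(b)} If $b=1$, then $\cN(\lambda)\le\frac18L^2\,\Rb\,\lambda^{3/2}$.
\end{lemma}
\begin{proof}
Since $\kappa\ge b$, only wave vectors with $|k|<\sqrt\lambda$ contribute. There are at most $(1+L\sqrt\lambda/\pi)^2$ of them.

(a) Let $b$ be monotone on an interval $I$, and let $f$ vanish at the endpoint towards which $b$ increases. Integrating from that endpoint gives $b(z)|f(z)|^2\le|I|\int_Ib|f'|^2\dd z$, and hence
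\begin{equation}\label{poinc}
\int_Ib|f|^2\dd z\le|I|^2\int_I\kappa|f'|^2\dd z .
\end{equation}
Cut $(-H,0)$ into at most $l+H\sqrt\lambda$ intervals of monotonicity, each of length at most $\lambda^{-1/2}$. Each interval imposes one linear condition on $f$. By the min--max principle, $\cL_k$ has at most $l+H\sqrt\lambda$ eigenvalues below $\lambda$.

(b) For $k\ne0$, use the variable $s=\int_{-H}^zD^{-1}\dd z'\in(0,\Rb)$. Since $\lambda D-|k|^2D^2\le\lambda^2/(4|k|^2)$,
\[
\int_{-H}^0\big(D|f'|^2+(|k|^2D-\lambda)|f|^2\big)\dd z\ge\int_0^{\Rb}\Big(|\partial_sf|^2-\frac{\lambda^2}{4|k|^2}|f|^2\Big)\dd s .
\]
Thus $\cL_k$ has at most $\Rb\,\lambda/(2\pi|k|)$ eigenvalues below $\lambda$. There are $8j$ points of $\mathbb Z^2$ with maximum norm $j$, so $\sum_{0<|k|<\sqrt\lambda}|k|^{-1}\le2L^2\sqrt\lambda/\pi^2$. The nonzero wave vectors therefore contribute at most $L^2\,\Rb\,\lambda^{3/2}/\pi^3$.

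For $k=0$, cut $(-H,0)$ into $n$ intervals on each of which $\int D^{-1}\dd z=\Rb/n$. If $f\in H^1_0$ vanishes at the $n-1$ cuts, then $\|f\|_{L^\infty}^2\le\frac{\Rb}{4n}\int D|f'|^2\dd z$. Hence the $n$-th eigenvalue of $\cL_0$ is at least $4n/(H\,\Rb)$, and at most $H\,\Rb\,\lambda/4$ eigenvalues lie below $\lambda$. There are none unless $H\sqrt\lambda>\pi$, so their number is at most $L^2\,\Rb\,\lambda^{3/2}/(4\pi)$. Finally, $\pi^{-3}+(4\pi)^{-1}\le\frac18$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BV} A. V. Babin and M. I. Vishik, \emph{Attractors of Evolution Equations}, North-Holland, 1992.

\bibitem{CNW} Y. Cao, W. Niu and X. Wang, Well-posedness and regularity of the Darcy--Boussinesq system in layered porous media, arXiv:2310.15088.

\bibitem{CI} V. V. Chepyzhov and A. A. Ilyin, On the fractal dimension of invariant sets: applications to Navier--Stokes equations, \emph{Discrete Contin. Dyn. Syst.} 10 (2004), 117--135.

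\bibitem{CFT} P. Constantin, C. Foias and R. Temam, Attractors representing turbulent flows, \emph{Mem. Amer. Math. Soc.} 53 (1985), no. 314.

\bibitem{DC} C. R. Doering and P. Constantin, Bounds for heat transport in a porous layer, \emph{J. Fluid Mech.} 376 (1998), 263--296.

\bibitem{DW} H. Dong and X. Wang, Sharp material interface limit of the Darcy--Boussinesq system, \emph{SIAM J. Appl. Math.} 85 (2025), 1621--1642.

\bibitem{EFZ} M. A. Efendiev, J. Fuhrmann and S. V. Zelik, The long-time behaviour of the thermoconvective flow in a porous medium, \emph{Math. Methods Appl. Sci.} 27 (2004), 907--930.

\bibitem{FN} P. Fabrie and B. Nicolaenko, Exponential attractors for nondissipative systems modeling convection in porous media, \emph{Asymptotic Anal.} 12 (1996), 295--327.

\bibitem{GK} F. R. Gantmacher and M. G. Krein, \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}, revised ed., AMS Chelsea, 2002.

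\bibitem{He} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HN} H. E. Huppert and J. A. Neufeld, The fluid mechanics of carbon dioxide sequestration, \emph{Annu. Rev. Fluid Mech.} 46 (2014), 255--272.

\bibitem{Li} E. H. Lieb, On characteristic exponents in turbulence, \emph{Comm. Math. Phys.} 92 (1984), 473--480.

\bibitem{LT} H. V. Ly and E. S. Titi, Global Gevrey regularity for the B\'enard convection in a porous medium with zero Darcy--Prandtl number, \emph{J. Nonlinear Sci.} 9 (1999), 333--362.

\bibitem{NB} D. A. Nield and A. Bejan, \emph{Convection in Porous Media}, 5th ed., Springer, 2017.

\bibitem{Pi} A. Pinkus, Spectral properties of totally positive kernels and matrices, in \emph{Total Positivity and Its Applications}, Kluwer, 1996, 477--511.

\bibitem{Ru} D. Ruelle, Large volume limit of the distribution of characteristic exponents in turbulence, \emph{Comm. Math. Phys.} 87 (1982), 287--302.

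\bibitem{SW1} K. Sha and X. Wang, Vanishing permeability limit of convection in multilayer porous media, arXiv:2603.00261.

\bibitem{SW2} K. Sha and X. Wang, Effective interface laws for Darcy--Boussinesq convection across a vanishing low-permeability layer, arXiv:2610.39421.

\bibitem{SWW} K. Sha, X. Wang and H. Wu, Asymptotic long-time behavior of Darcy--Boussinesq convection in layered porous media with narrow transition zones, arXiv:2603.01362.

\bibitem{Si} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{Te} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed., Springer, 1997.

\end{thebibliography}

\end{document}
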